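\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Hardy--Littlewood--Chowla on average]{A short proof of the Hardy--Littlewood--Chowla conjecture on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lichtman and Ter\"av\"ainen showed that
\[
\sum_{n\le X}\mu(n+h_1)\cdots\mu(n+h_k)\Lambda(n+a_1)\cdots\Lambda(n+a_\ell)=o(X)
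\]
for almost all $h_1\le H$ when $H\ge(\log X)^{\ell+\eps}$, with an average saving of $\log\log H/\log H$ and a nearly power-saving exceptional set. We give a short proof, in which their high moments of exponential sums over primes are replaced by an elementary inequality between cross-correlations and autocorrelations. The arithmetic inputs are Brun's sieve and the estimate of Matom\"aki, Radziwi\l\l{} and Tao on which the original proof also rests. For the qualitative statement we need only $H/(\log X)^\ell\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mu$ for the M\"obius function and $\Lambda$ for the von Mangoldt function, both taken to vanish on the nonpositive integers. Chowla conjectured that every product of distinct shifts of $\mu$ has mean zero. Hardy and Littlewood conjectured that $\Lambda(n+a_1)\cdots\Lambda(n+a_\ell)$ has mean
\[
\mathfrak S=\prod_p\Big(1-\frac{\nu_p}{p}\Big)\Big(1-\frac1p\Big)^{-\ell},
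\]
where $\nu_p$ counts the classes modulo $p$ occupied by the $a_j$. The following statement, studied in \cite{Lichtman,LT,TT}, contains both predictions.

\begin{conjecture}[Hardy--Littlewood--Chowla]\label{conj}
For fixed distinct integers $h_1,\dots,h_k$, $a_1,\dots,a_\ell$, the sum
\[
S(h_1):=\sum_{n\le X}\mu(n+h_1)\cdots\mu(n+h_k)\Lambda(n+a_1)\cdots\Lambda(n+a_\ell)
\]
is $o(X)$ if $k\ge1$, and $(\mathfrak S+o(1))X$ if $k=0$.
\end{conjecture}

Our purpose is to give a simpler proof of the averaged version due to Lichtman and Ter\"av\"ainen \cite[Theorem 1.2]{LT}.

\begin{theorem}[Hardy--Littlewood--Chowla on average]\label{thm:main}
Fix $\eps>0$, $k,\ell\ge1$ and distinct positive integers $h_2,\dots,h_k,a_1,\dots,a_\ell$.
\begin{enumerate}
\item[(i)] If $(\log X)^{\ell+\eps}\le H\le\exp((\log X)^{1/2500})$, then
\[
\sum_{h\le H}|S(h)|\ll HX\,\frac{\log\log H}{\log H}.
\]
\item[(ii)] Fix $C\ge1$, put $c=10^{-4}$, and suppose that
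\[
(\log X)^{\ell+\eps}\le H\le(\log X)^C,\qquad
\frac{10^4\ell}{\eps}\,\frac{\log\log H}{\log H}\le\delta\le\frac cC.
\]
Then all but $O(H^{1-c\delta\eps/\ell})$ of the positive integers $h\le H$ satisfy
\[
|S(h)|\le\delta X\quad\text{if }\eps\le\eps_0,\qquad\qquad
S(h)\ll\delta X\quad\text{if }\eps>\eps_0,
\]
where $\eps_0>0$ depends only on $a_1,\dots,a_\ell$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{LT}, part (i) has a small exponent $a(\eps,\ell)$ in place of $1/2500$. Part (ii) is printed there with $\le\delta X$ and no explicit smallness condition on $\eps$. For $\eps\le\eps_0$ we prove exactly that statement, but for larger $\eps$ we prove it only up to a constant factor in front of $\delta X$. Such a factor also occurs in the argument of \cite{LT}, which takes $\eps<1$ and discards the integers of atypical factorization at a cost of $O(\delta X)$, with a constant depending on the $a_j$.
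\end{remark}

The case $\ell=0$ of Conjecture~\ref{conj} was proved on average by Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT}, for any $H\to\infty$. Lichtman \cite{Lichtman} allowed von Mangoldt factors when $\log H/\log\log X\to\infty$, and \cite{LT} reduced $H$ to a fixed power of $\log X$. Recent preprints treat two-point correlations with a fixed shift by much longer arguments: see \cite{OpenAI} for Chowla's conjecture, \cite{LWW} for $\sum_{p\le X}\mu(p+2)$, and \cite{Hughes,Lichtman2} for quantitative refinements. Those theorems do not cover $k+\ell\ge3$, and we make no use of them.

If no rate is required, our argument also removes the $\eps$ from the range of $H$. The next result contains \cite[Corollary 1.4]{LT}, after a translation and partial summation.

\begin{corollary}\label{cor}
If $H\le X$ and $H/(\log X)^\ell\to\infty$, then $\sum_{h\le H}|S(h)|=o(HX)$.
\end{corollary}

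\subsection{General multiplicative functions}

For a multiplicative function $f$ with $|f|\le1$, put
\[
M(f;X,Q)=\inf_{\substack{|t|\le X\\ \chi\ (\mathrm{mod}\ q),\ q\le Q}}\ \sum_{p\le X}\frac{1-\operatorname{Re}\big(f(p)\overline{\chi(p)}p^{-it}\big)}{p}.
\]
The only special property of $\mu$ that we use is a lower bound for this quantity, so the proof has the following by-product.

\begin{theorem}[Hardy--Littlewood--Elliott on average]\label{thm:mult}
Fix $\eps,k,\ell,h_i,a_j$ as in Theorem~\ref{thm:main}, and let $(\log X)^{\ell+\eps}\le H\le\exp((\log X)^{1/1000})$. Let $f_1,\dots,f_k$ be $1$-bounded, with $f_1$ multiplicative. Write
\[
\rho=\frac{\log\log H}{\log H},\qquad M_B=M\big(f_1;X,\min\{(\log H)^B,(\log X)^{1/125}\}\big).
\]
Then
\[
\frac1{HX}\sum_{h_1\le H}\bigg|\sum_{n\le X}\prod_{i=1}^kf_i(n+h_i)\prod_{j=1}^\ell\Lambda(n+a_j)\bigg|
\ll\min\big\{e^{-M_5/80}+\rho^{1/4},\ e^{-M_{20}/25000}+\rho\big\}.
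\]
\end{theorem}

The first bound gives the qualitative conclusion of \cite[Theorem 1.6]{LT} under the same hypothesis $M_5\to\infty$. The second gives the rate $\rho$ of that theorem, but with $M_{20}$ where \cite{LT} has $M_5$; see Remark~\ref{rem:MRT}.

\subsection{Outline of the argument}

Write $S(h)=\sum_n\mu(n+h)g(n)$, where $g$ collects the remaining factors. As in \cite{Lichtman,LT}, we restrict $\mu$ to integers with a typical factorization, call the result $f$, and take from \cite{MRT} a bound for the short exponential sums of $f$. The difficulty is that the mean square of $g$ may be as large as $(\log X)^\ell$, which is far more than that bound saves.

In \cite{LT} this is overcome by estimating a moment of order $m=2+2\lceil\ell/\eps\rceil$ of the short exponential sums of $g$. That requires a sieve for prime $m\ell$-tuples, an analysis of the ways in which their entries can coincide, and averages of singular series over systems of linear forms \cite[Section 2.2]{LT}. The atypical integers are then handled by Henriot's form of the Nair--Tenenbaum theorem \cite[Section 2.3]{LT}.

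We use instead the inequality
\begin{equation}\label{eq:idea}
\sum_{|h|\le H}\Big|\sum_nf(n+h)g(n)\Big|^2\le4\sum_{|d|\le2H}|R_f(d)|\,|R_g(d)|,
\qquad R_f(d):=\sum_nf(n+d)\overline{f(n)}.
\end{equation}
On the right, the factor $(\log X)^\ell$ arises only at the $O(1)$ differences $d=a_i-a_j$, and these are negligible once $H$ is somewhat larger than $(\log X)^\ell$. For the other $d$, the sieve gives $R_g(d)\ll X$ in mean square, just as if $g$ were bounded. Any saving in $R_f(d)$ therefore suffices. The same sieve bound disposes of the atypical integers, one shift $h$ at a time.

Inequality \eqref{eq:idea} has close predecessors. Its analogue with both sums extended over $\Z$ is a classical identity of signal theory \cite{SP}, and the case $f=\overline g$ of its proof is the Fourier identity \cite[Lemma 1.4]{MRT}. The Cauchy--Schwarz step appears in \cite[Lemma 2.1]{Lichtman}, where it is followed by an $L^\infty$--$L^1$ bound that loses the mean square of $g$. Our observation is that applying Parseval's identity a second time avoids this loss.

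\subsection{Notation}

We write $e(t)=e^{2\pi it}$, $\A=\{a_1,\dots,a_\ell\}$ and
\[
w(n)=\1_{[1,X]}(n)\prod_{a\in\A}\Lambda(n+a),
\]
so that $w(n)\ll(\log X)^\ell$. Throughout, $X$ is large in terms of the fixed parameters. In the lemmas and propositions, implied constants depend at most on $\A$. Elsewhere they may depend on all the fixed parameters.

\section{Auxiliary results}

\subsection{Exponential sums in short intervals}

For finitely supported $f:\Z\to\C$, set
\[
U(f;H)=\frac1{HX}\sup_\alpha\int_\R\bigg|\sum_{x\le n\le x+H}f(n)e(\alpha n)\bigg|\dd x.
\]
Cutting an interval into equal parts shows that
\begin{equation}\label{eq:cut}
U(f;mH)\le U(f;H)\qquad(m=1,2,\dots).
\end{equation}
We quote two results from \cite{MRT}. Only the first is needed for Theorem~\ref{thm:main}.

\begin{proposition}[Matom\"aki--Radziwi\l\l--Tao]\label{prop:MRT}
Let $f$ be a $1$-bounded multiplicative function, and let $10\le H\le X$.
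\begin{enumerate}
\item[(i)] Suppose that $H\le\exp((\log X)^{1/3})$ and
\begin{equation}\label{eq:W}
(\log H)^6\le W\le\min\big\{H^{1/250},\ (\log X)^{1/125},\ e^{M(f;X,W)/3}\big\}.
\end{equation}
Put $P_1=W^{200}$, $Q_1=H/W^3$ and
\[
\log P_j=j^{4j}(\log Q_1)^{j-1}\log P_1,\qquad\log Q_j=j^{4j+2}(\log Q_1)^j\qquad(j\ge2).
\]
Let $J$ be maximal with $Q_J\le\exp(\sqrt{(\log X)/2})$, and let $\mathcal S$ consist of the positive integers $n\le X$ with a prime factor in $[P_j,Q_j]$ for every $j\le J$. Then
\[
U(f\1_{\mathcal S};H)\ll\frac{(\log H)^{1/4}\log\log H}{W^{1/4}}\ll W^{-1/5}.
\]
\item[(ii)] With $Q=\min\{(\log H)^5,(\log X)^{1/125}\}$, we have
\[
U(f\1_{[1,X]};H)\ll e^{-M(f;X,Q)/20}+\frac{\log\log H}{\log H}+(\log X)^{-1/700}+\frac HX.
\]
\end{enumerate}
\end{proposition}

Part (i) is \cite[Theorem 2.3]{MRT}. Part (ii) is \cite[Theorem 1.7]{MRT}, with the term $H/X$ added to account for truncating $f$. For the M\"obius function, the Vinogradov--Korobov zero-free region gives \cite[(1.12)]{MRT}
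\begin{equation}\label{eq:VK}
M\big(\mu;X,(\log X)^{1/125}\big)\ge\tfrac14\log\log X.
\end{equation}
Hence the last entry of the minimum in \eqref{eq:W} may be omitted when $f=\mu$.

\begin{remark}\label{rem:MRT}
In \cite[Theorem 2.3]{MRT} that entry is printed with $M(f;X,Q)$. We have used $M(f;X,W)$, as in \cite[Proposition 2.4]{MRT}, from which the theorem is deduced. This is the reason for $M_{20}$ in Theorem~\ref{thm:mult}. By \eqref{eq:VK}, the distinction is immaterial for $\mu$.
\end{remark}

\subsection{Sieve bounds for correlations of primes}

We use Brun's sieve in the following form \cite[Theorem 2.2]{HR}. If, for each prime $p\le\sqrt X$, the set $\Omega_p$ consists of at most $\kappa$ residue classes modulo $p$, then
\begin{equation}\label{eq:brun}
\#\{1\le n\le X:\ n\bmod p\notin\Omega_p\text{ for all }p\le\sqrt X\}\ll_\kappa X\exp\bigg(-\sum_{p\le\sqrt X}\frac{|\Omega_p|}p\bigg).
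\end{equation}

\begin{lemma}\label{lem:sieve}
Let $1\le H\le X$.
\begin{enumerate}
\item[(a)] We have $\sum_nw(n)\ll X$.
\item[(b)] We have $\sum_{|d|\le2H,\ d\notin\A-\A}R_w(d)^2\ll HX^2$.
\item[(c)] If $1\le h\le H$, $h\notin\A$ and $2+\log H\le P\le Q\le\sqrt X$, then the sum of $w(n)$ over those $n$ for which $n+h$ has no prime factor in $[P,Q]$ is $\ll X\log P/\log Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $O(\sqrt X)$ exceptions, each $n$ in the support of $w$ avoids the classes $-\A$ modulo every prime $p\le\sqrt X$. The exceptions contribute $O(X^{2/3})$ to each of the sums over $n$ in question, which is acceptable. We count the other $n$ by \eqref{eq:brun} and Mertens's theorem.

(a) Take $\Omega_p=-\A$. This set has $\ell$ elements for $p>\max\A$, so $O(X(\log X)^{-\ell})$ integers remain.

(b) Take $\Omega_p=-(\A\cup(\A+d))$. For $p>\max\A$, its size is $2\ell$ minus the number of pairs $a,a'\in\A$ with $p\mid d+a-a'$. Thus, for $d\notin\A-\A$ and with $\psi(m)=\prod_{p\mid m}e^{1/p}$,
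\[
R_w(d)^2\ll X^2\prod_{a,a'\in\A}\psi(d+a-a')^2\le X^2\sum_{a,a'\in\A}\psi(d+a-a')^{2\ell^2}.
\]
Since $e^{2\ell^2/p}\le1+p^{-1/2}$ for large $p$, we have $\sum_{m\le Y}\psi(m)^{2\ell^2}\ll\sum_{m\le Y}\sum_{q\mid m}q^{-1/2}\ll Y$. Summing over $d$ gives the claim.

(c) Take $\Omega_p=-\A$, and add the class $-h$ when $p\in[P,Q]$. The added class is new unless $p$ divides $\prod_{a\in\A}(h-a)$. This nonzero integer has $O(1+\log H)$ prime factors, so the reciprocals of those that are at least $P$ have sum $O(1)$. The bound in (a) is therefore multiplied by $O(\log P/\log Q)$.
\end{proof}

\section{A Fourier-analytic inequality}

\begin{lemma}\label{lem:key}
Inequality \eqref{eq:idea} holds for all $H>0$ and all finitely supported $f,g:\Z\to\C$.
\end{lemma}

\begin{proof}
After conjugating $g$, we may work with $R_{f,g}(h)=\sum_nf(n+h)\overline{g(n)}$ on the left of \eqref{eq:idea}. For $N>0$, let $F_x(\alpha)=\sum_{x\le n\le x+N}f(n)e(\alpha n)$, and define $G_x$ from $g$ in the same way. Two integers at distance $|d|\le N$ both lie in $[x,x+N]$ for a set of $x$ of measure $N-|d|$, so
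\begin{equation}\label{eq:Phi}
\Phi_{f,g}(\alpha):=\int_\R F_x(\alpha)\overline{G_x(\alpha)}\dd x=\sum_{|d|\le N}(N-|d|)R_{f,g}(d)e(\alpha d).
\end{equation}
The Cauchy--Schwarz inequality gives $|\Phi_{f,g}|^2\le\Phi_{f,f}\Phi_{g,g}$. Integrating over $\alpha\in[0,1]$ and applying Parseval's identity on both sides, we get
\[
\sum_{|h|\le N}(N-|h|)^2|R_{f,g}(h)|^2\le\sum_{|d|\le N}(N-|d|)^2R_f(d)\overline{R_g(d)}.
\]
Now take $N=2H$.
\end{proof}

\begin{proposition}\label{prop:L2}
Let $1\le H\le X$, and let $f,g:\Z\to\C$ satisfy $|f|\le\1_{[1,2X]}$ and $|g|\le w$. Then
\[
\sum_{h\le H}\Big|\sum_nf(n+h)g(n)\Big|^2\ll HX^2\bigg(\frac{(\log X)^\ell}H+U(f;H)^{1/2}\bigg).
\]
\end{proposition}

\begin{proof}
Write $\eta=U(f;H)$, and consider $\Phi=\Phi_{f,f}\ge0$ from \eqref{eq:Phi} with $N=4H$. By \eqref{eq:cut} and the trivial bound $|F_x|\le5H$, we have $\sup\Phi\ll\eta H^2X$. Also $\int_0^1\Phi=4HR_f(0)\ll HX$. Hence, by Parseval's identity,
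\begin{equation}\label{eq:Rf}
\sum_{|d|\le2H}|R_f(d)|^2\le\frac1{H^2}\int_0^1\Phi(\alpha)^2\dd\alpha\ll\eta HX^2.
\end{equation}
By Lemma~\ref{lem:key}, it suffices to bound $\sum_{|d|\le2H}|R_f(d)|R_w(d)$. For every $d$ we have $|R_f(d)|\le2X$, and $R_w(d)\ll X(\log X)^\ell$ by Lemma~\ref{lem:sieve}(a). So the $O(1)$ terms with $d\in\A-\A$ contribute $O(X^2(\log X)^\ell)$. The others contribute $O(\eta^{1/2}HX^2)$, by Cauchy--Schwarz, \eqref{eq:Rf} and Lemma~\ref{lem:sieve}(b).
\end{proof}

\section{Proofs of the theorems}

The two parts of Theorem~\ref{thm:main} correspond to two choices of $W$ in the next statement.

\begin{proposition}\label{prop:split}
Let $f,H,W$ be as in Proposition~\ref{prop:MRT}(i), and let $|g|\le w$. There are numbers $T(h)$ such that
\begin{align}
\sum_{h\le H}|T(h)|^2&\ll HX^2\bigg(\frac{(\log X)^\ell}H+W^{-1/10}\bigg),\label{eq:T}\\
\sum_nf(n+h)g(n)&=T(h)+O\Big(X\frac{\log W}{\log H}\Big)\qquad(1\le h\le H,\ h\notin\A).\label{eq:E}
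\end{align}
\end{proposition}

\begin{proof}
Let $T(h)=\sum_n(f\1_{\mathcal S})(n+h)g(n)$. Then \eqref{eq:T} follows from Propositions~\ref{prop:MRT}(i) and~\ref{prop:L2}. If $n\ge1$ and $n+h\notin\mathcal S$, then either $n+h>X$, or $n+h$ has no prime factor in one of the intervals $[P_j,Q_j]\subset[2+\log H,\sqrt X]$. By Lemma~\ref{lem:sieve}(c), the error in \eqref{eq:E} is therefore
\[
\ll H(\log X)^\ell+X\sum_{j\le J}\frac{\log P_j}{\log Q_j}
=H(\log X)^\ell+X\frac{\log P_1}{\log Q_1}\sum_{j\le J}\frac1{j^2}\ll X\frac{\log W}{\log H}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:split} to $f=\mu$ and $g(n)=w(n)\prod_{i=2}^k\mu(n+h_i)$, so that the left side of \eqref{eq:E} is $S(h)$. Lemma~\ref{lem:sieve}(a) gives $S(h)\ll X$ for every $h$, and the $\ell$ shifts $h\in\A$ may be ignored in both parts. The lower bound on $H$ gives
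\begin{equation}\label{eq:diag}
(\log X)^\ell/H\le H^{-\eps/(\ell+\eps)}.
\end{equation}

(i) Take $W=(\log H)^{20}$, which satisfies \eqref{eq:W}. By \eqref{eq:E}, Cauchy--Schwarz, \eqref{eq:T} and \eqref{eq:diag},
\[
\sum_{h\le H}|S(h)|\ll HX\bigg(H^{-\eps/(2\ell+2\eps)}+W^{-1/20}+\frac{\log W}{\log H}\bigg)\ll HX\frac{\log\log H}{\log H}.
\]

(ii) Take $W=H^{\delta\eps/(100\ell)}$. The hypotheses imply that $\ell+\eps\le C$, and that
\[
(\log H)^{100}\le W\le\min\{H^c,(\log X)^{c\eps}\}.
\]
Thus \eqref{eq:W} holds unless $W>(\log X)^{1/125}$. In that case $\eps>1$ and $\delta\gg_{\eps,C}1$, so the required bound $S(h)\ll\delta X$ is trivial; we shall choose $\eps_0\le1$.

Assume now that \eqref{eq:W} holds. Since $\delta\le1/(\ell+\eps)$, the right side of \eqref{eq:diag} is at most $1/W$. By \eqref{eq:T}, the number of $h\le H$ with $|T(h)|>X/\log H$ is then
\[
\ll H(\log H)^2W^{-1/10}\le HW^{-1/100}=H^{1-c\delta\eps/\ell}.
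\]
For every other $h\le H$ outside $\A$, equation \eqref{eq:E} gives
\[
|S(h)|\le KX\frac{\log W}{\log H}\le K\eps\delta X,
\]
where $K\ge1$ depends only on $\A$. This proves (ii) with $\eps_0=1/K$.
\end{proof}

It remains to deduce the two supplementary results.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $f=\mu\1_{[1,2X]}$ and $H'=H/\lceil\sqrt H\rceil$. By \eqref{eq:cut}, together with Proposition~\ref{prop:MRT}(ii) and \eqref{eq:VK} at $2X$, we have $U(f;H)\le U(f;H')=o(1)$. Now apply Proposition~\ref{prop:L2}, with $g$ as above, and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $g(n)=w(n)\prod_{i=2}^kf_i(n+h_i)$. Replacing $f_1$ by $f_1\1_{[1,X]}$ changes each inner sum by $O(H(\log X)^\ell)$, which is negligible. Proposition~\ref{prop:MRT}(ii) gives $U(f_1\1_{[1,X]};H)\ll e^{-M_5/20}+\rho$. The first bound now follows from Proposition~\ref{prop:L2}, \eqref{eq:diag} and Cauchy--Schwarz.

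If $W=(\log H)^{20}$ satisfies \eqref{eq:W} for $f=f_1$, then the proof of Theorem~\ref{thm:main}(i) gives the bound $O(\rho)$. Otherwise, since $M_{20}\le2\log\log X+O(1)$,
\[
\log H>\min\{(\log X)^{1/2500},e^{M_{20}/60}\}\gg e^{M_{20}/5000}.
\]
Then $\rho^{1/4}\ll(\log H)^{-1/5}\ll e^{-M_{20}/25000}$, and the second bound follows from the first because $M_5\ge M_{20}$.
\end{proof}

\end{document}
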